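# A Gaussian proof of the Khoroshkin–Willwacher theorem on the SO(n)-action on the little disks operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Willwacher determined the real homotopy type of the SO(n)-action on the little n-disks operad. Their main step shows that a series of equivariant configuration space integrals is gauge equivalent to an explicit series $m_n$. We show that the two series are equal: every integral over three or more points vanishes, by a single Gaussian computation. We then construct the required zigzag of operads with group action directly.

## 1. Introduction

Fix $n\ge3$. Put $G=\mathrm{SO}(n)$ and $H=H^*(BG;\mathbb R)=\mathbb R[\mathfrak{so}_n]^G$. Let $E\in H$ be the Euler class, which is zero for odd $n$. For odd $n$, let $P\in H^{2n-2}$ be the top Pontryagin class.

Let $\mathrm{FM}$ be the Fulton–MacPherson operad of $\mathbb R^n$, in arities $\ge1$. It is $G$-equivariantly weakly equivalent to the little $n$-disks operad [Sa]. Let $\mathcal G=\mathsf{Graphs}_n$ be Kontsevich's graph cooperad. Kontsevich's graph complex, with coefficients in $H$, contains the Maurer–Cartan element

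$$
m_n=\begin{cases}-E\cdot(\text{one vertex with a loop})& n\text{ even},\\[4pt] \displaystyle\sum_{j\ge1}\Big(\frac P4\Big)^{j}\frac{\Theta_{2j+1}}{2\,(2j+1)!}& n\text{ odd},\end{cases}
$$

where $\Theta_m$ has two vertices and $m$ parallel edges. This element defines a differential $D=d+m_n\cdot$ on $H\otimes\mathcal G$, and a coaction on $\mathcal G$ of a commutative dg Hopf algebra $A$. Section 3 recalls the definitions.

For a commutative dg algebra (cdga) $C$, write $|C|=\operatorname{Hom}(C,\Omega_\bullet)$, where $\Omega_p$ denotes the real polynomial forms on $\Delta^p$. A *pair* is a simplicial group acting on a simplicial operad. As in [KW], a map of connected spaces is a *real equivalence* if it identifies the homotopy groups of the target with those of the source tensored with $\mathbb R$.

**Theorem 1** ([KW, Theorem 1.1]). *For every $n\ge3$ there is a zigzag of maps of pairs*

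$$(\operatorname{Sing}G,\operatorname{Sing}\mathrm{FM})\xleftarrow{\ \sim\ }\bullet\longrightarrow\bullet\xleftarrow{\ \sim\ }(|A|,|\mathcal G|).$$

*The outer maps are weak equivalences. The middle map is a real equivalence on the group and in each arity.*

Taking semidirect products shows that $\mathcal G\rtimes A$ is a real model for the framed little disks operad. We also prove the version for equivariant forms. Put $Y(r)=EG\times_G\mathrm{FM}(r)$, and let $\mathcal A(-)$ be the semi-algebraic version of Sullivan's forms recalled in Section 4.

**Theorem 2** ([KW, Theorem 1.6]). *There are quasi-isomorphisms of $H$-algebras*

$$\big(H\otimes\mathcal G(r_1)\otimes\dots\otimes\mathcal G(r_j),\,D\big)\longrightarrow\mathcal A\big(Y(r_1)\times_{BG}\dots\times_{BG}Y(r_j)\big)$$

*compatible with all operadic structure maps.*

### Previous work

The non-equivariant theorem is due to Kontsevich [Ko] and Lambrechts–Volić [LV]. The only proof of Theorems 1 and 2 that I know is the one in [KW]. It has three parts.

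1. An equivariant version of Kontsevich's integral gives a model twisted by a series $Z^n$. The coefficients of $Z^n$ are integrals $w(\gamma)$ indexed by graphs.
2. The series $Z^n$ is shown to be gauge equivalent to $m_n$, by induction from $n-2$ to $n$. This uses two-coloured configuration spaces and graph complexes, localization at an Euler class, and an obstruction argument that undoes the localization. The base cases use Kontsevich's planar vanishing lemma and a graph cohomology computation from [KWZ].
3. Theorem 1 is deduced using five model categories of pairs and a rigidification theorem for homotopy operads.

Boavida de Brito, Cirici and Horel [BCH] prove a related statement, the rational formality of the Borel construction, using the Grothendieck–Teichmüller group and additivity. They note that translating between their result and that of [KW] does not seem straightforward.

### What is new

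We keep the idea of part 1. We replace all of part 2 by the following result. Here $\omega$ is the equivariant angular form defined in Section 2, and $\omega_{ab}$ is its pullback along the direction of $x_a-x_b$.

**Theorem 3.** *For every graph $\gamma$ with $v\ge3$ vertices and no loops (multiple edges are allowed),*

$$w(\gamma):=\int_{\mathrm{FM}(v)}\ \prod_{\text{edges }ab}\omega_{ab}=0\quad\text{in }H.$$

Together with the two-vertex integrals of Lemma 4, this gives $Z^n=m_n$ exactly. No induction on $n$ and no cohomology of the graph complex is needed. We replace part 3 by an explicit formula for the zigzag (Section 5).

The Gaussian method comes from Schwinger parameters in topological field theory [GKW]. The non-equivariant limit $u=0$ of our Lemma 5 is due to Balduf–Gaiotto [BG] and Wang–Williams [WW]. Brown, Hu and Panzer [BHP] obtained the series of graphs $\Theta_{2j+1}$ by integrating a Pfaffian form, and Balduf and Hu [BH] identified that form with what we call the line factor. The new point is that a rotating plane contributes only a constant.

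We use no result of [KW]. We do use standard equivariant de Rham theory, Sullivan theory, simplicial bundles, and the foundations of the non-equivariant theorem. These inputs are stated where they are needed.

## 2. The vanishing theorem

An equivariant form is a $G$-equivariant polynomial map $X\mapsto\alpha(X)$ from $\mathfrak{so}_n$ to differential forms. The differential is $d_X=d+\iota_X$. On $\mathbb R^n$, the operator $\iota_X$ is contraction with the vector field $Xx$.

By equivariance and continuity, it suffices to check identities when $X$ is block diagonal with blocks $\left(\begin{smallmatrix}0&u_i\\-u_i&0\end{smallmatrix}\right)$ and all $u_i\ne0$. Then $\mathbb R^n$ splits into planes with coordinates $(x_i,y_i)$ and, for odd $n$, a line with coordinate $t$. Put $q=\prod_i(u_i/2\pi)$. Thus $E=q$ for even $n$, and $P=q^2$ for odd $n$.

In fibre integrals we put the fibre directions on the left. Stokes' formula then reads

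$$d\int_F\alpha=(-1)^{\dim F}\Big(\int_Fd\alpha-\int_{\partial F}\alpha\Big).\tag{1}$$

### The angular form

The Mathai–Quillen form [MQ] on $\mathbb R^n$ is

$$U=(2\pi)^{-n/2}e^{-|x|^2/2}\,*\exp\Big(\sum_{i<j}X_{ij}\,dx^i\,dx^j\Big),$$

where $*$ is the Hodge star. For block diagonal $X$ it factors as

$$U=\prod_i\frac{e^{-(x_i^2+y_i^2)/2}}{2\pi}\,(u_i+dx_i\,dy_i)\ \cdot\ \Big[\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt\Big],\tag{2}$$

with the bracket present only for odd $n$. Each factor is $d_X$-closed and has integral $1$.

Pull $U$ back along the map $(0,\infty)\times S^{n-1}\to\mathbb R^n$, $(\rho,\vartheta)\mapsto\rho\vartheta$, and integrate out $\rho$:

$$\omega=\int_{\rho\in(0,\infty)}U(\rho\vartheta).\tag{3}$$

This is an equivariant form of degree $n-1$ on $S^{n-1}$, polynomial in $X$, $\vartheta$ and $d\vartheta$. We extend it to $\mathbb R^n\setminus0$ by radial projection. (On the maximal torus, evaluating (3) gives the propagator of [KW, §7.2].)

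**Lemma 4.** *We have $\omega(-x)=(-1)^n\omega(x)$ and $d_X\omega=-E$. The integrals $c_m=\int_{S^{n-1}}\omega^m$ are*

$$c_1=1,\qquad c_{2j+1}=(P/4)^j\ \text{ for odd } n,\qquad c_m=0\ \text{ otherwise.}$$

*Proof.* Every term of $U$ has form degree congruent to $n$ mod $2$, which gives the symmetry. By (1), $d_X\omega=-U|_{x=0}=-E$. Clearly $c_0=0$ and $c_1=\int U=1$. For even $n$ we have $\omega^2=0$.

For odd $n$ the form $\omega^m$ is closed. By the localization formula [BGV, §7.2], its integral is a linear combination of its values at the two poles, with coefficients independent of $m$. By (2), these values are $(\pm q/2)^m$. The cases $m=0,1$ determine the coefficients, so $c_m=\big((q/2)^m-(-q/2)^m\big)/q$. ∎

### A rotating plane contributes a constant

**Lemma 5.** *Let $\lambda_1,\dots,\lambda_\ell$ be linear forms spanning $(\mathbb R^N)^*$. For $(s,x,y)\in\mathbb R_{>0}^\ell\times\mathbb R^N\times\mathbb R^N$, put $\xi_j=s_j\lambda_j(x)$ and $\eta_j=s_j\lambda_j(y)$. Then, for $u\neq0$,*

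$$\int_{(x,y)}\ \prod_{j=1}^\ell e^{-(\xi_j^2+\eta_j^2)/2}\,(u+d\xi_j\,d\eta_j)=(2\pi)^Nu^{\ell-N}$$

*as differential forms on $\mathbb R^\ell_{>0}$. In particular, all terms containing some $ds_j$ cancel.*

*Proof.* Let $\Lambda=\sum_js_j^2\lambda_j^T\lambda_j$, a positive definite matrix. Let $\theta=\frac12d\Lambda$, a symmetric matrix of $1$-forms. Since $ds_j\,ds_j=0$,

$$\sum_jd\xi_j\,d\eta_j=dx^T\Lambda\,dy+x^T\theta\,dy+dx^T\theta\,y.$$

We compute the integral at a given point $s$. After one constant linear substitution, applied to both $x$ and $y$, we may assume $\Lambda=1$ at that point. Completing the square, the integrand becomes

$$u^\ell\exp\Big(\tfrac1u(dx+\theta x)^T(dy+\theta y)\Big)\,\exp\Big(-\tfrac12|x|^2-\tfrac12|y|^2-\tfrac1u\,x^T\theta^2y\Big).$$

The only term of the first exponential that contains all the $dx_i$ and $dy_i$ is $u^{-N}\prod_i dx_i\,dy_i$. The matrix $\theta^2$ is antisymmetric, and its entries commute and are nilpotent. The usual Gaussian formula therefore gives

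$$(2\pi)^Nu^{\ell-N}\det(1+u^{-2}\theta^4)^{-1/2}.$$

The entries of $\theta$ are odd, so cyclicity of the trace gives $\operatorname{tr}\theta^{2k}=-\operatorname{tr}\theta^{2k}=0$ for $k\ge1$. Hence $\det(1+u^{-2}\theta^4)=\exp\operatorname{tr}\log(1+u^{-2}\theta^4)=1$. ∎

### Proof of Theorem 3

If $\gamma$ is disconnected, the integrand is pulled back from the product of the spaces $\mathrm{FM}$ of its components. This product has smaller dimension than $\mathrm{FM}(v)$, so $w(\gamma)=0$.

Let $\gamma$ be connected, with $\ell$ edges, and put $N=v-1$. Then $\ell\ge N\ge2$. Fix one vertex at the origin, so that a configuration is a point $x\in\mathbb R^N\otimes\mathbb R^n$. The vector along the $j$-th edge is $\lambda_j(x)$ for a linear form $\lambda_j$ on $\mathbb R^N$. These forms span $(\mathbb R^N)^*$ because $\gamma$ is connected. Consider the form

$$\Xi=\prod_{j=1}^\ell U\big(s_j\lambda_j(x)\big)\quad\text{on}\quad M=\big(\mathbb R_{>0}^\ell\times(\mathbb R^N\otimes\mathbb R^n)\big)\big/\mathbb R_{>0},$$

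where $c>0$ acts by $(s,x)\mapsto(s/c,cx)$. We integrate $\Xi$ in two ways.

*First normalize $x$.* Up to measure zero, $M=\mathbb R_{>0}^\ell\times\mathrm{FM}(v)$, with coordinates $\rho_j=s_j|\lambda_j(x)|$ on the first factor. In these coordinates $\Xi=\prod_jU(\rho_j\vartheta_j)$. The edge directions $\vartheta_j$ are smooth on the compact manifold with corners $\mathrm{FM}(v)$, and $U$ has Gaussian decay. So $\int_M\Xi$ converges absolutely, and it equals $\pm w(\gamma)$ by (3).

*Now normalize $s$.* This gives $M=\Sigma\times(\mathbb R^N\otimes\mathbb R^n)$, where $\Sigma$ is an open simplex of dimension $\ell-1$. By Fubini we may integrate over $x$ first. By (2), $\Xi$ is a product of one factor for each plane and, for odd $n$, one factor for the line. Different factors involve disjoint sets of coordinates of $x$, so they can be integrated separately.

By Lemma 5, each plane factor gives a constant. The line factor is an $\ell$-form integrated over $\mathbb R^N$, so it gives an $(\ell-N)$-form. The resulting form on $\Sigma$ has degree $0$ for even $n$ and degree $\ell-N$ for odd $n$. Both are less than $\ell-1$, so $w(\gamma)=0$. ∎

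## 3. The graph model

We now write out the objects in Theorems 1 and 2.

### Graphs

Take graded commuting symbols $e_{ab}=(-1)^ne_{ba}$ of degree $n-1$, for $1\le a\ne b\le r+k$. A monomial $f$ in these symbols is a graph with *external* vertices $1,\dots,r$ and *internal* vertices $r+1,\dots,r+k$. We write it as a formal integral

$$[f]=\int_{r+1}\cdots\int_{r+k}f .$$

Each symbol $\int_a$ has degree $-n$, internal labels are dummy variables, and all signs follow the Koszul rule.

A graph is *inadmissible* if it has an internal vertex of valence $\le2$ or a component without external vertices. The space $\mathcal G(r)$ is the span of all graphs modulo the inadmissible ones.

The product glues graphs along their external vertices. The cocomposition at a set $W$ of external vertices is

$$\Delta_W\Gamma=\sum_J\pm\ \Gamma/(W\cup J)\otimes\Gamma|_{W\cup J}.$$

Here $J$ runs over sets of internal vertices, $\Gamma|_{W\cup J}$ is the full subgraph, and $\Gamma/(W\cup J)$ is obtained by collapsing it. If $\Gamma$ is inadmissible, then each term has an inadmissible factor. The counit $\mathcal G(1)\to\mathbb R$ kills all graphs with an edge.

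### The differential

For an internal vertex $a$, define two operations that remove $a$:

$$R_{ab}\big(e_{ab}^m f'\big)=c_m\,f'|_{a=b},\qquad R_{a\infty}\big(e_{ab_1}\cdots e_{ab_m}f''\big)=c_m\,f''.$$

Here $f'$ has no edge between $a$ and $b$, and $f''$ has no edge at $a$. The $c_m\in H$ are as in Lemma 4. Let $\partial$ be the derivation with $\partial e_{ab}=-E$. Then

$$D[f]=[\partial f]+\sum_{a=r+1}^{r+k}(-1)^{n(a-r)}\Big[\sum_{b<a}R_{ab}f-R_{a\infty}f\Big],\tag{4}$$

where the remaining internal vertices keep their order. Modulo $H^{>0}$, this is the usual edge contraction differential $d$.

Formula (4) is $d+m_n\cdot$ written out. Indeed, an element $\gamma$ of the graph complex acts in two ways, with opposite signs:

- it collapses copies of $\gamma$ that contain at most one external vertex;
- it passes to subgraphs that contain all external vertices and have quotient $\gamma$.

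For $\gamma=\Theta_m$ these give $R_{ab}$ and $R_{a\infty}$, and $2\cdot m!$ is the number of automorphisms of $\Theta_m$. The loop acts by deleting an edge, which gives $\partial$. The sign convention for $E$ is immaterial, since it is reversed by multiplying each graph by $(-1)^{\#\text{edges}-k}$.

The statements of Theorems 1 and 2 presuppose two combinatorial facts: the graph complex acts by derivations of the Hopf cooperad $\mathcal G$ [Wi], and $m_n$ satisfies the Maurer–Cartan equation [KWZ].

### The Hopf algebra

Let $h_i$ be a homogeneous basis of $H^{>0}$. Let $\mathfrak l$ be the free graded Lie algebra on generators $h_i^\vee$ of degree $1-|h_i|\le-3$. Give it the quadratic differential for which $\tau=\sum h_i\otimes h_i^\vee$ is a Maurer–Cartan element. This is Quillen's construction, and $\tau$ defines a quasi-isomorphism $C^*(\mathfrak l)\to H$ from the Chevalley–Eilenberg algebra [FHT, §22].

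There is a unique dg Lie map from $\mathfrak l$ to the graph complex that sends $\tau$ to $m_n$. So $\mathfrak l$ acts on $(\mathcal G,d)$, and $D=d+\tau$. The Hopf algebra $A$ is the graded dual of the enveloping algebra $\mathcal U\mathfrak l$, with the dual coaction on $\mathcal G$.

### The untwisted cohomology

The next lemma is standard [LV]. We include its short proof.

**Lemma 6.** *$(\mathcal G(r),d)$ is a Sullivan algebra. Its cohomology has as a basis the products $\prod_{a=1}^r z_a$ with $z_a\in\{1,e_{a1},\dots,e_{a,a-1}\}$.*

*Proof.* The algebra is free on the graphs that are not products. These have positive degree, because $n\ge3$ and internal vertices are at least trivalent. The differential lowers the number of edges. So the algebra is Sullivan.

Put $\mathcal G(0)=\mathbb R$ and consider the subcomplex

$$\mathcal G(r-1)\otimes\operatorname{span}(1,e_{r1},\dots,e_{r,r-1})\subset\mathcal G(r).$$

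The quotient is $C_1\oplus C_2$ as a vector space. In $C_1$ the vertex $r$ is univalent with an internal neighbour, and in $C_2$ it has valence $\ge2$. The component $C_1\to C_2$ of $d$ contracts the edge at $r$, and is bijective. So the quotient equals $C_1\oplus dC_1$ and is acyclic. Induct on $r$. ∎

For even $n$, [KW] also allows loops in $\mathcal G$. Setting graphs with loops to zero respects all the structure above, and Lemma 6 holds for that version with the same proof. So everything below applies to it as well, with the integral defined to be zero on graphs with loops.

## 4. Kontsevich's integral over BG

### Standard inputs

**Semi-algebraic forms** [HLTV, §§5, 6, 8]. Each semi-algebraic set has a natural cdga $\Omega_{PA}$, which vanishes above its dimension. Its elements are determined by their integrals over semi-algebraic chains. It contains the *minimal forms*, which are sums of forms $f_0\,df_1\cdots df_p$ with the $f_i$ semi-algebraic.

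Minimal forms can be integrated along oriented semi-algebraic bundles whose fibres are compact manifolds. This operation commutes with base change and with fibrewise maps of degree one. It is additive and multiplicative in the fibre, and satisfies (1).

The simplicial cdga $\mathcal A_p=\Omega_{PA}(\Delta^p)$ contains $\Omega_p$ and has cohomology $\mathbb R$. It is *extendable*: compatible forms on the faces of a simplex extend to the simplex.

For a simplicial set $T$, put $\mathcal A(T)=\operatorname{Hom}(T,\mathcal A_\bullet)$. The inclusion $\Omega(T)\to\mathcal A(T)$ of Sullivan's forms is a quasi-isomorphism [FHT, Proposition 10.5]. The semi-algebraic singular simplices of a semi-algebraic set $Y$ form a Kan complex $\mathsf SY$, and $\mathsf SY\to\operatorname{Sing}Y$ is a weak equivalence [DK, Chapter III]. We write $\mathcal A(Y)=\mathcal A(\mathsf SY)$.

**Configuration spaces** [LV, §5]. For $|R|\ge2$, the projection $\mathrm{FM}(R\sqcup J)\to\mathrm{FM}(R)$ is an oriented semi-algebraic bundle. Its fibre $F_J(x)$ is a compact manifold of dimension $n|J|$. Over an interior point $x$ it compactifies the configurations of $J$ in $\mathbb R^n\setminus x$, and is oriented like $(\mathbb R^n)^J$. Moreover:

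- **(F1)** The map $F_{J\sqcup J'}(x)\to F_J(x)\times F_{J'}(x)$ has degree one.
- **(F2)** For $x,x'$ of arities $\ge2$, the fibre $F_J(x\circ_ix')$ is, as an oriented chain, the sum of the products $F_{J'}(x)\times F_{J''}(x')$ over all splittings $J=J'\sqcup J''$.
- **(F3)** The fibrewise boundary is the sum of the faces $\mathrm{FM}((R\sqcup J)/W)\times\mathrm{FM}(W)$. Here $W\subsetneq R\sqcup J$ has at least two elements, and either $|W\cap R|\le1$ or $W\supseteq R$.

### The integral

Let $V$ be the space of orthonormal $n$-frames in $\mathbb R^\infty$, with its connection $v^Tdv$. Put $B=V/G$ and $Y(r)=V\times_G\mathrm{FM}(r)$. These spaces are increasing unions of compact semi-algebraic sets. A form on one of them means a compatible family of forms, and a simplex means a simplex in a finite stage.

All maps in (F1)–(F3) are $G$-equivariant, and $V\to B$ is semi-algebraically locally trivial at each stage. So (F1)–(F3) hold for the spaces $Y(r)$, with products taken over $B$.

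The Chern–Weil map sends equivariant forms on a $G$-manifold $M$ to forms on $V\times_GM$. It is a natural map of cdgas and commutes with fibre integration [BGV, §7.6]. The images of $\omega$ and of the elements of $H$ are given by polynomial formulas, so they are minimal forms on $Y(2)$ and $B$. We denote them by the same letters. The resulting map $H\to\mathcal A(B)$ is a quasi-isomorphism.

Define an $H$-linear map $I$ on graphs as follows. In arity one it is the counit. For $r\ge2$, substitute $\omega_{ab}$ for $e_{ab}$ and perform the formal integral:

$$I[f]=\int_{Y(r+k)\to Y(r)}f(\omega).$$

**Proposition 7.** *This defines maps of cdgas $I:(H\otimes\mathcal G(r),D)\to\Omega_{PA}(Y(r))$. They commute with permutations, and on $Y(r)\times_BY(s)$ they satisfy*

$$\circ_i^*\,I=(I\times I)\,\Delta,\tag{5}$$

*where $\Delta$ is the cocomposition corresponding to $\circ_i$.*

*Proof.* **Products and compositions.** We first work with all graphs, admissible or not. Compatibility with permutations is clear, and (F1) gives multiplicativity.

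On a product in (F2), the form $\omega_{ab}$ comes from the second factor if both $a$ and $b$ lie in the inserted cluster. Otherwise it is the form of the corresponding edge of the quotient graph, on the first factor. This gives (5) for $r,s\ge2$. If $r=1$ or $s=1$, then (5) is the counit axiom.

**Inadmissible graphs.** We show by induction on $r$ that $I(\Gamma)=0$ for inadmissible $\Gamma$. This is clear for $r=1$. By (5) and induction, $I(\Gamma)$ vanishes on every boundary face of $Y(r)$.

A semi-algebraic chain is a sum of smooth pieces, each lying in a face or in the interior. So it remains to treat the interior. There we normalize the external points to have barycentre $0$ and norm $1$, and $I(\Gamma)$ comes from an ordinary, absolutely convergent integral of an equivariant form over $(\mathbb R^n)^k$. Kontsevich's arguments apply:

- If a component has no external vertex, contraction with a vector field translating that component kills the integrand. So the integrand has no term of top degree along the fibre.
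- If an internal vertex $a$ is univalent, the integrand has degree at most $n-1$ in $dx_a$.
- If $a$ is bivalent, integrate first over $x_a$. This gives $\pm\int_{x_a}\omega(x_a-x_b)\,\omega(x_c-x_a)$. The substitution $x_a\mapsto x_b+x_c-x_a$ changes the orientation by $(-1)^n$ and swaps two forms of degree $n-1$. So this integral equals its negative.

**The differential.** In arity one the counit is a chain map. For $r\ge2$, apply (1). Since $d\omega=-E$, the interior term is $I[\partial f]$.

By (F3), each boundary face contributes one of

$$\pm\,w(\Gamma|_W)\,I(\Gamma/W)\quad(|W\cap R|\le1),\qquad\pm\,w(\Gamma/W)\,I(\Gamma|_W)\quad(W\supseteq R).$$

By Theorem 3, this is zero unless the graph inside $w$ has exactly two vertices. The surviving faces are therefore those where one internal point $x_a$ meets another point $x_b$, with $b<a$, or goes to infinity. Integrating over the corresponding sphere gives $R_{ab}f$ or $R_{a\infty}f$, by Lemma 4.

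It remains to check signs. Moving $\int_a$ to the innermost position costs $(-1)^{n(r+k-a)}$. The boundary of the domain of $x_a$ is the sphere at infinity minus the small spheres around the $x_b$. Formula (1) contributes the factor $-(-1)^{nk}$. The product is $(-1)^{n(a-r)}$ for $R_{ab}$, and its negative for $R_{a\infty}$. This is (4). ∎

### Proof of Theorem 2

Pulling back to simplices, we regard $I$ as a map to $\mathcal A(Y(r))$. Restricting to a fibre of $Y(r)\to B$ gives a map

$$I_0:(\mathcal G(r),d)\to\mathcal A(\mathrm{FM}(r)).$$

It sends $e_{ab}$ to the pullback of the unit volume form of $S^{n-1}$. Apply Leray–Hirsch to the fibrations of configuration spaces that forget the last point. It shows that the basis in Lemma 6 goes to a basis of $H^*(\mathrm{FM}(r))$. So $I_0$ is a quasi-isomorphism.

Since $D$ lowers the number of edges, $(H\otimes\mathcal G(r),D)$ is a relative Sullivan algebra over $H$. The space $B$ is simply connected, and $I$ is a quasi-isomorphism on the base and on the fibre. By the comparison theorem for models of fibrations [FHT, §15], $I$ is a quasi-isomorphism.

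The same argument applies to $I\times\dots\times I$ on fibre products. Proposition 7 gives compatibility with the structure maps. ∎

## 5. From the bundle to the group action

### Standard inputs

Put $\langle C\rangle=\operatorname{Hom}(C,\mathcal A_\bullet)$. Like $|C|$, this turns tensor products into products.

**Realization.** For a Sullivan algebra $C$, the map $|C|\to\langle C\rangle$ is a weak equivalence of Kan complexes. If $T$ is simply connected of finite type and $C\to\mathcal A(T)$ is a quasi-isomorphism, then the adjoint map $T\to\langle C\rangle$ is a real equivalence.

For polynomial forms, the second statement is Sullivan's theorem [Fr, Theorem II.7.3.5]. Both statements follow for $\mathcal A$ because $\Omega\to\mathcal A$ is a weak equivalence of left Quillen functors. Indeed, both functors send inclusions to surjections, and the map between them is a quasi-isomorphism [FHT, §10].

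**Kan's loop group** [Ma, Chapter VI]. A simplicial set $T$ with one vertex carries a principal $L$-bundle $Q\to T$, with $Q$ contractible, that has the following property. Given a principal $K'$-bundle $Q'\to T'$ and a map $T\to T'$, there are a homomorphism $L\to K'$ and an equivariant map $Q\to Q'$ covering the given map.

### The universal bundle of ⟨A⟩

The following construction is standard; compare [Be]. Put

$$\mathcal E_p=\exp\big((\mathcal A_p\otimes\mathfrak l)^0\big)\subset\mathcal A_p\otimes\mathcal U\mathfrak l .$$

This is a nilpotent group, since $\mathcal A_p$ is bounded and $\mathfrak l$ is negatively graded. Its elements are the group-like elements of degree zero, that is, the maps of graded algebras $A\to\mathcal A_p$. So its closed elements form the simplicial group $K=\langle A\rangle$.

The group $\mathcal E_p$ acts on $\mathcal A_p\otimes\mathcal G$ by $\mathcal A_p$-linear automorphisms of the graded Hopf cooperad. We view a $p$-simplex of $\langle\mathcal G(r)\rangle$ as an $\mathcal A_p$-linear cdga map $\phi:\mathcal A_p\otimes\mathcal G(r)\to\mathcal A_p$. The action of $K$ induced by the coaction is then $\kappa\cdot\phi=\phi\circ\kappa^{-1}$.

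The $p$-simplices of $\langle C^*\mathfrak l\rangle$ are the Maurer–Cartan elements of $\mathcal A_p\otimes\mathfrak l$.

**Lemma 8.** *The map $\mathcal E\to\langle C^*\mathfrak l\rangle$, $g\mapsto-dg\,g^{-1}$, is a principal $K$-bundle with contractible total space.*

*Proof.* The logarithm identifies $\mathcal E$ with $\prod_j\mathcal A^j_\bullet\otimes\mathfrak l^{-j}$, which is contractible by extendability. Two elements $g,g'$ have the same image exactly when $g^{-1}g'$ is closed.

For surjectivity, let $\mu$ be a Maurer–Cartan element. We must conjugate $d+\mu$ to $d$. By the Maurer–Cartan equation, the component of $\mu$ of lowest bracket length has closed coefficients in $\mathcal A_p$. These have positive degree, so that component has a primitive $\nu$. Conjugating by $e^\nu$ removes it and otherwise changes only longer brackets. The process stops because $\mathcal A_p$ is bounded. ∎

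### Proof of Theorem 1

**The groups.** Let $T\subset\mathsf SV/\mathsf SG$ consist of the simplices with all vertices at a fixed base point. Since $\mathsf SV/\mathsf SG$ is a connected Kan complex modelling $B$, the map $T\to\mathsf SB$ is a weak equivalence. The quasi-isomorphisms $C^*\mathfrak l\to H\to\mathcal A(T)$ therefore give a real equivalence

$$T\to\langle C^*\mathfrak l\rangle,\qquad\sigma\mapsto\sigma^*\tau .$$

Let $Q\to T$ be Kan's principal $L$-bundle. Apply its lifting property to $\mathsf SV\to\mathsf SV/\mathsf SG$ and to $\mathcal E\to\langle C^*\mathfrak l\rangle$. We obtain homomorphisms and equivariant maps

$$\alpha:L\to\mathsf SG,\quad a:Q\to\mathsf SV,\qquad\beta:L\to K,\quad g:Q\to\mathcal E .$$

All three total spaces are contractible. By the long exact homotopy sequences, $\alpha$ is a weak equivalence and $\beta$ is a real equivalence. Let $L$ act on $\mathsf S\mathrm{FM}$ through $\alpha$ and on $\langle\mathcal G\rangle$ through $\beta$.

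**The comparison map.** Let $z\in Q_p$ lie over $\sigma\in T_p$, and let $x\in\mathsf S\mathrm{FM}(r)_p$. Then $[a(z),x]$ is a simplex of $Y(r)$ over $\sigma$. By construction, $g(z)\circ d\circ g(z)^{-1}=d+\sigma^*\tau$. Since $D=d+\tau$, we obtain a composite of $\mathcal A_p$-linear cdga maps

$$\psi(z,x):\ (\mathcal A_p\otimes\mathcal G(r),d)\xrightarrow{\ g(z)\ }(\mathcal A_p\otimes\mathcal G(r),d+\sigma^*\tau)\xrightarrow{\ [a(z),x]^*I\ }\mathcal A_p .$$

This defines a simplicial map $\psi:Q\times\mathsf S\mathrm{FM}(r)\to\langle\mathcal G(r)\rangle$ with three properties.

1. For fixed $z$, the map $\psi(z,-)$ preserves permutations, the unit and compositions. This follows from Proposition 7, since $g(z)$ is a cooperad automorphism.
2. We have $\psi(z,lx)=l\cdot\psi(zl,x)$ for $l\in L$. Indeed, $[a(zl),x]=[a(z),lx]$ and $g(zl)=g(z)\beta(l)$.
3. For a vertex $z_0$ of $Q$, the map $\psi(z_0,-)$ is a real equivalence. Indeed, $\mathcal E_0$ is trivial, so this map is adjoint to the quasi-isomorphism $I_0$, and $\mathrm{FM}(r)$ is simply connected.

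**The zigzag.** Let $CQ=(Q\times\Delta^1)/(Q\times\{1\})$ be the cone on $Q$. The group $L$ acts on it and fixes the apex. Define

$$Z(r)=\big\{(x,\phi)\in\mathsf S\mathrm{FM}(r)\times\operatorname{Map}(CQ,\langle\mathcal G(r)\rangle)\ :\ \phi|_Q=\psi(-,x)\big\}.$$

By property 1, $Z$ is an operad under pointwise composition. By property 2, $L$ acts on this operad by

$$l\cdot(x,\phi)=\big(lx,\ z\mapsto l\cdot\phi(zl)\big).$$

Projection to $x$ and evaluation of $\phi$ at the apex give the first two of the following maps of pairs:

$$(\operatorname{Sing}G,\operatorname{Sing}\mathrm{FM})\longleftarrow(L,Z)\longrightarrow(\langle A\rangle,\langle\mathcal G\rangle)\longleftarrow(|A|,|\mathcal G|).$$

The inclusion $Q\subset CQ$ is a weak equivalence and $\langle\mathcal G(r)\rangle$ is Kan. So restriction from $CQ$ to $Q$ is a trivial fibration of mapping spaces, and so is its pullback $Z(r)\to\mathsf S\mathrm{FM}(r)$. Since $\alpha$ is also a weak equivalence, the left map is a weak equivalence of pairs.

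The segment from $z_0$ to the apex gives a homotopy between the middle map $Z(r)\to\langle\mathcal G(r)\rangle$ and the composite of this trivial fibration with $\psi(z_0,-)$. By property 3, the middle map is a real equivalence in each arity. On groups it is the real equivalence $\beta$.

The right map is a weak equivalence because $A$ and the $\mathcal G(r)$ are Sullivan algebras, by the Poincaré–Birkhoff–Witt theorem and Lemma 6. ∎

## References

- [BCH] P. Boavida de Brito, J. Cirici, G. Horel, *Equivariant formality of the little disks operad*, arXiv:2501.03726.
- [Be] A. Berglund, *Rational models for automorphisms of fiber bundles*, Doc. Math. 25 (2020).
- [BG] P.-H. Balduf, D. Gaiotto, *Combinatorial proof of a non-renormalization theorem*, arXiv:2408.03192.
- [BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.
- [BH] P.-H. Balduf, S. Hu, *The topological form is the Pfaffian form*, arXiv:2503.09558.
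- [BHP] F. Brown, S. Hu, E. Panzer, *Unstable cohomology of $\mathrm{GL}_{2n}(\mathbb Z)$ and the odd commutative graph complex*, arXiv:2406.12734.
- [DK] H. Delfs, M. Knebusch, *Locally Semialgebraic Spaces*, Lecture Notes in Math. 1173, Springer, 1985.
- [FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.
- [Fr] B. Fresse, *Homotopy of Operads and Grothendieck–Teichmüller Groups*, Part 2, AMS, 2017.
- [GKW] D. Gaiotto, J. Kulp, J. Wu, *Higher operations in perturbation theory*, arXiv:2403.13049.
- [HLTV] R. Hardt, P. Lambrechts, V. Turchin, I. Volić, *Real homotopy theory of semi-algebraic sets*, Algebr. Geom. Topol. 11 (2011), 2477–2545.
- [Ko] M. Kontsevich, *Operads and motives in deformation quantization*, Lett. Math. Phys. 48 (1999).
- [KW] A. Khoroshkin, T. Willwacher, *Real models for the framed little n-disks operads*, arXiv:1705.08108. Numbering follows the revised version.
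- [KWZ] A. Khoroshkin, T. Willwacher, M. Živković, *Differentials on graph complexes*, Adv. Math. 307 (2017), 1184–1214.
- [LV] P. Lambrechts, I. Volić, *Formality of the little N-disks operad*, Mem. Amer. Math. Soc. 230 (2014).
- [Ma] J. P. May, *Simplicial Objects in Algebraic Topology*, Van Nostrand, 1967.
- [MQ] V. Mathai, D. Quillen, *Superconnections, Thom classes, and equivariant differential forms*, Topology 25 (1986).
- [Sa] P. Salvatore, *Configuration spaces with summable labels*, Progr. Math. 196, Birkhäuser, 2001.
- [Wi] T. Willwacher, *M. Kontsevich's graph complex and the Grothendieck–Teichmüller Lie algebra*, Invent. Math. 200 (2015).
- [WW] M. Wang, B. R. Williams, *On the renormalization and quantization of topological-holomorphic field theories*, arXiv:2407.08667.
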